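\documentclass[11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\cgeq}{\succcurlyeq}
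\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Convexity by the maximum principle]{Convexity of the vector-spin Parisi functional\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-B.~Chen proved that the Parisi functional of a vector spin glass is strictly convex in the probability measure once the matrix-valued path is fixed. We give a short proof by calculus. The second variation of the Parisi PDE solution is a supersolution of a linear equation, and we compare it with an explicit subsolution. The PDE is used only for step functions, and neither stochastic calculus nor a variational representation is needed. The proof gives a quantitative bound under a weaker hypothesis, which also covers the quadratic Potts model. We also recover Chen's PDE form of the Parisi formula.
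\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
We work in the setting of \cite{Chen}. Let $P_1$ be a finite measure on $\R^D$ whose support lies in the closed unit ball and has at least two points. We write $\S^D_+$ and $\S^D_{++}$ for the positive semi-definite and the positive definite symmetric $D\times D$ matrices, $\cleq$ for the order defined by $\S^D_+$, and a dot for the entry-wise inner product. Throughout, $\eta$ is a standard Gaussian vector in $\R^D$.

Let $\xi:\R^{D\times D}\to\R$ be differentiable with locally Lipschitz gradient. Assume that $\xi(0)=0$, that $\xi(a)=\xi(a^\intercal)$, and that $\xi$ and $\nabla\xi$ are increasing on $\S^D_+$. Then $\nabla\xi$ maps $\S^D_+$ into itself. Given a centered Gaussian process $(H_N(\sigma))_{\sigma\in\R^{D\times N}}$ with covariance $N\xi(\sigma\sigma'^\intercal/N)$, the free energy with self-overlap correction is
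\[
F_N=\frac1N\E\log\int\exp\Big(H_N(\sigma)-\frac N2\xi\Big(\frac{\sigma\sigma^\intercal}{N}\Big)\Big)\d P_1^{\otimes N}(\sigma).
\]
For $z\in\S^D_+$, let $\Pi(z)$ be the set of increasing left-continuous paths $\pi:[0,1]\to\S^D_+$ with $\pi(1)=z$. When $\xi$ is convex on $\S^D_+$, the self-overlap $\sigma\sigma^\intercal/N$ has a deterministic limit $z\in\S^D_+$, and the Parisi formula
\begin{equation}\label{e.parisi}
\lim_{N\to\infty}F_N=\inf_{\pi\in\Pi(z)}\sP(\pi)
\end{equation}
holds \cite[Theorem~1.1]{ChenOverlap}. (Normalizing $P_1$, as is done there, shifts both sides by the same constant.) The functional $\sP$ is recalled in Section~\ref{s.main}.

\subsection{Motivation and main results}
To study the minimizers in \eqref{e.parisi}, Chen \cite{Chen} separates $\pi$ into a curve $\Psi$ and a probability measure $\alpha$ that distributes mass along the curve. Let $\Pi_{\mathrm{Lip}}(z)$ consist of the Lipschitz paths in $\Pi(z)$, and let $\Pi_{\mathrm{reg}}(z)$ consist of the $C^1$ paths in $\Pi(z)$ whose derivative lies in $\S^D_{++}$ everywhere. Let $\cM$ be the set of distribution functions $\alpha:[0,1]\to[0,1]$ of probability measures on $[0,1]$, with the $L^1$ distance.

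For $\Psi\in\Pi_{\mathrm{Lip}}(z)$, set
\[
\mu=\nabla\xi\circ\Psi,\qquad
\phi(x)=\log\int\exp\Big(x\cdot\sigma-\frac12\mu(1)\cdot\sigma\sigma^\intercal\Big)\d P_1(\sigma).
\]
The path $\mu$ is Lipschitz and increasing, so its derivative $\dot\mu$ exists a.e., is bounded, and lies in $\S^D_+$. For $\alpha\in\cM$, the Parisi PDE on $[0,1]\times\R^D$ is
\begin{equation}\label{e.pde}
\partial_s\Phi+\frac12\dot\mu(s)\cdot\big(\nabla^2\Phi+\alpha(s)\nabla\Phi\nabla\Phi^\intercal\big)=0,\qquad \Phi(1,\cdot)=\phi.
\end{equation}
As in \cite{Chen}, its solution $\Phi_\alpha$ is defined by the Cole--Hopf formula when $\alpha$ is a step function, and by continuity in general (Definitions~\ref{d.step} and~\ref{d.general}). With $\theta(a)=a\cdot\nabla\xi(a)-\xi(a)$, put
\begin{equation}\label{e.F}
\sF(\Psi,\alpha)=\E\,\Phi_\alpha\big(0,\sqrt{\mu(0)}\,\eta\big)+\frac12\theta(z)-\frac12\int_0^1\alpha(s)\Psi(s)\cdot\dot\mu(s)\,\d s.
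\end{equation}

We prove both main theorems of \cite{Chen}. The first restates \eqref{e.parisi} in terms of $\sF$.

\begin{theorem}\label{t.lim}
If $\xi$ is convex on $\S^D_+$ and the matrix $z$ in \eqref{e.parisi} is positive definite, then
\[
\lim_{N\to\infty}F_N=\inf_{\Psi\in\Pi_{\mathrm{reg}}(z)}\inf_{\alpha\in\cM}\sF(\Psi,\alpha).
\]
\end{theorem}

Theorem~1.1 of \cite{Chen} is this statement with two more assumptions, namely $\xi\in C^2$ and a strict monotonicity of $\nabla\xi$.

The second theorem is our main concern. Let $V\neq\{0\}$ be the linear span of the differences $\sigma-\sigma'$ with $\sigma,\sigma'\in\supp P_1$, and set
\[
\kappa(s)=\min\{v\cdot\dot\mu(s)v:\ v\in V,\ |v|=1\}\geq0.
\]

\begin{theorem}\label{t.convex}
Let $z\in\S^D_+$ and $\Psi\in\Pi_{\mathrm{Lip}}(z)$. There is $C>0$ such that, for all $\alpha_0,\alpha_1\in\cM$, $\lambda\in[0,1]$, and unit vectors $e\in V$,
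\begin{multline}\label{e.strong}
(1-\lambda)\sF(\Psi,\alpha_0)+\lambda\sF(\Psi,\alpha_1)-\sF\big(\Psi,(1-\lambda)\alpha_0+\lambda\alpha_1\big)\\
\geq C\lambda(1-\lambda)\int_0^1\kappa(s)\Big(\int_s^1(\alpha_1-\alpha_0)(r)\;e\cdot\dot\mu(r)e\,\d r\Big)^2\d s.
\end{multline}
If $\kappa>0$ a.e., then
\begin{enumerate}
\item $\sF(\Psi,\cdot)$ is strictly convex on $\cM$;
\item $\sF(\Psi,\cdot)$ has exactly one minimizer in $\cM$.
\end{enumerate}
\end{theorem}

Theorem~1.2 of \cite{Chen} gives (1) and (2) when $\dot\mu$ exists everywhere and lies in $\S^D_{++}$ a.e. This implies $\kappa>0$ a.e.

\begin{remark}
The displayed definition of $\cM$ in \cite{Chen} includes $\alpha(0)=0$, but the proofs there allow an atom at $0$, and so do we. This is necessary for (2), since the minimizer can be the Dirac mass at $0$. The condition $\alpha(0)=0$ defines a dense convex subset of $\cM$, so Theorem~\ref{t.lim} and (1) hold under either convention.
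\end{remark}

\subsection{Discussion on the proof}
Move $\alpha$ along a segment with parameter $\lambda$, and let $Q(s,x,y)$ be the second derivative of the solution in the direction $\partial_\lambda+y\cdot\nabla$. Differentiating \eqref{e.pde} twice gives a linear equation for $Q$ in which only one term has no sign. That term is a first derivative of $Q$ in $y$. So if $y$ is treated as a space variable, $Q$ is a supersolution, and convexity follows from the maximum principle. For strict convexity, we place an explicit subsolution under $Q$.

The resulting bound does not depend on the number of steps of $\alpha$, so it passes to the limit. For this reason we never differentiate $\Phi_\alpha$ for a general $\alpha$. The same maximum principle gives the continuity in $\alpha$ that is needed to define $\Phi_\alpha$. The proof of Theorem~\ref{t.convex} uses no result from spin glass theory. The proof of Theorem~\ref{t.lim} uses \eqref{e.parisi} and two standard properties of $\sP$.

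\subsection{Related works}
Panchenko \cite{PanQ} conjectured that the Parisi functional of the Sherrington--Kirkpatrick model is convex, and proved this along one-sided directions. W.-K.~Chen \cite{WKChen} obtained further partial results with a maximum principle. Auffinger and Chen \cite{AC} proved strict convexity through a stochastic control representation. Jagannath and Tobasco \cite{JT} gave the shortest earlier argument that we know. It treats Ising spins, and it rests on a regularity theory of the PDE for general measures, It\^o calculus, the control representation, and a variance computation for the optimal control.

A multi-dimensional Parisi PDE appears in \cite{BK}. H.-B.~Chen \cite{Chen} extended the method of \cite{AC} to vector spins, using Ruelle cascades for the continuity in $\alpha$, and adapted the method of \cite{JT} to the quadratic Potts model. Later uniqueness results for multi-species and enriched models are in \cite{CIM,CI}. Ho \cite{Ho} uses the second variation of the scalar PDE in its diffusion coefficient to prove a different, concavity, property.

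Two of our ingredients have probabilistic ancestors. Our drift in $y$ corresponds to using one control for two measures, as in \cite{AC}. Our function $Z$ in Section~\ref{s.convex} corresponds to the conditional expectation of the random variable whose variance is computed in \cite{JT}. Proving convexity by a maximum principle in additional variables is classical \cite{Kor}, and so is the differentiation of a minimum in Lemma~\ref{l.max} \cite{Ham}. What we add is the comparison of $Q$ with an explicit barrier, which replaces both the stochastic analysis and the regularity theory, and gives \eqref{e.strong}.

\subsection{Organization}
Section~\ref{s.pde} constructs $\Phi_\alpha$ and derives the equation for $Q$. Section~\ref{s.convex} builds the barrier. The two theorems are proved in Section~\ref{s.main}, and the Potts model is treated in Section~\ref{s.potts}.

\section{Parisi PDE}\label{s.pde}

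In this section and the next, $\Psi\in\Pi_{\mathrm{Lip}}(z)$ is fixed and $\nabla$ acts on $x$. For $v\in\R^D$, we write $|v|_s^2=v\cdot\dot\mu(s)v$, so that $|v|_s^2\leq|v|^2\tr\dot\mu(s)$.

\subsection{PDE for step functions}
For $m\in[0,1]$, $b\in\S^D_+$, and a Lipschitz function $f$ on $\R^D$, let
\[
T_{m,b}f(x)=\frac1m\log\E\exp\big(mf(x+\sqrt b\,\eta)\big),
\]
which means $\E f(x+\sqrt b\,\eta)$ when $m=0$.

\begin{definition}\label{d.step}
Let $\alpha\in\cM$ be constant on each interval $[q_{l-1},q_l)$ of a partition $0=q_0<\dots<q_K=1$. Set $\Phi_\alpha(1,\cdot)=\phi$ and
\[
\Phi_\alpha(s,\cdot)=T_{\alpha(s),\,\mu(q_l)-\mu(s)}\Phi_\alpha(q_l,\cdot),\qquad s\in[q_{l-1},q_l).
\]
\end{definition}

Refining the partition changes nothing, because $T_{m,b}T_{m,b'}=T_{m,b+b'}$. Until the end of Section~\ref{s.convex}, we fix two step functions $\alpha_0,\alpha_1\in\cM$ with a common partition. For $\lambda\in[0,1]$, we write
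\[
\Delta=\alpha_1-\alpha_0,\qquad \alpha_\lambda=\alpha_0+\lambda\Delta,\qquad \Phi=\Phi_{\alpha_\lambda},\qquad u=\nabla\Phi.
\]

\begin{lemma}\label{l.reg}
The following hold.
\begin{enumerate}
\item $\Phi$ is smooth in $(\lambda,x)$, and each $(\lambda,x)$-derivative of positive order is bounded.
\item $u$ takes values in the closed convex hull of $\supp P_1$. In particular, $|u|\leq1$ and the range of $\nabla^2\Phi$ lies in $V$.
\item $\Phi$ and its $(\lambda,x)$-derivatives are Lipschitz in $s$. For $s$ outside one null set, \eqref{e.pde} with $\alpha=\alpha_\lambda$ and all of its $(\lambda,x)$-derivatives hold at every $(\lambda,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) hold at $s=1$, since the derivatives of $\phi$ are cumulants of a probability measure on $\supp P_1$. Suppose that they hold for $f(\lambda,x)=\Phi_{\alpha_\lambda}(q_l,x)$, and let $s\in[q_{l-1},q_l)$. Put $m=\alpha_\lambda(s)$, $g=\sqrt{\mu(q_l)-\mu(s)}\,\eta$, and $\delta=f(\lambda,x+g)-f(\lambda,x)$. Then, also when $m=0$,
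\[
\Phi=f+\int_0^1\frac{\E[\delta e^{rm\delta}]}{\E[e^{rm\delta}]}\,\d r,\qquad
u=\frac{\E[\nabla f(\lambda,x+g)e^{m\delta}]}{\E[e^{m\delta}]}.
\]
Here $m$ is affine in $\lambda$, while $\delta$ and each of its $(\lambda,x)$-derivatives are bounded by a constant times $|\eta|$. So the first formula gives (1), and the second gives (2).

For (3), let $h$ be smooth with derivatives of at most exponential growth. Gaussian integration by parts gives, for any $b_0,b_1\in\S^D_+$ and $b_r=(1-r)b_0+rb_1$,
\[
\E h(\sqrt{b_1}\,\eta)-\E h(\sqrt{b_0}\,\eta)=\frac12\int_0^1(b_1-b_0)\cdot\E\nabla^2h(\sqrt{b_r}\,\eta)\,\d r.
\]
Hence, on $[q_{l-1},q_l]$, the function $e^{m\Phi}$ (or $\Phi$, if $m=0$) is Lipschitz in $s$ and is annihilated by $\partial_s+\frac12\dot\mu\cdot\nabla^2$ for a.e.\ $s$. Taking logarithms and integrating, we get
\[
\Phi(s,x)=\phi(x)+\frac12\int_s^1\dot\mu(r)\cdot\big(\nabla^2\Phi+\alpha_\lambda uu^\intercal\big)(r,x)\,\d r.
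\]
By (1), we may differentiate under the integral in $(\lambda,x)$, which shows that all these derivatives are Lipschitz in $s$. We may then differentiate in $s$ at every Lebesgue point of $\dot\mu$ other than the $q_l$.
\end{proof}

\subsection{Maximum principle}
For fixed $\lambda$, consider the operators
\[
L_0=\partial_s+\frac12\dot\mu\cdot\nabla^2+\alpha_\lambda(\dot\mu u)\cdot\nabla,\qquad
L=L_0+\Delta\,(\dot\mu u)\cdot\nabla_y,
\]
acting on functions of $(s,x,y)\in[0,1]\times\R^D\times\R^D$. Their coefficients are bounded. Any relation involving them is meant to hold at every $(x,y)$, for all $s$ outside one null set.

\begin{lemma}\label{l.max}
Let $f(s,x,y)$ be locally Lipschitz, $C^2$ in $(x,y)$, and bounded in absolute value by a constant times $1+|x|^2+|y|^2$. If $Lf\leq0$ and $f(1,\cdot,\cdot)\geq0$, then $f\geq0$.
\end{lemma}

\begin{proof}
For $M$ large, $g=e^{M(1-s)}(1+|x|^2+|y|^2)^2$ satisfies $Lg\leq0$. Let $\eps>0$, $G=f+\eps g$, and $\ell(s)=\min_{x,y}G(s,x,y)$. The minimum is attained in a ball that does not depend on $s$, so $\ell$ is Lipschitz. For a.e.\ $s$, and for any minimizer $(x,y)$ at that time,
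\[
\dot\ell(s)=\partial_sG(s,x,y)\leq LG(s,x,y)\leq0.
\]
The equality holds because $G(\cdot,x,y)-\ell$ is nonnegative and vanishes at $s$. The first inequality holds because, at a minimizer, the gradient in $(x,y)$ vanishes and $\nabla^2G\in\S^D_+$. Thus $\ell(s)\geq\ell(1)\geq0$, and we let $\eps\to0$.
\end{proof}

Lemma~\ref{l.reg} ensures the regularity and growth assumptions in every application below. Now set $\cD=\partial_\lambda+y\cdot\nabla$ and
\[
Q=\cD^2\Phi=\partial_\lambda^2\Phi+2y\cdot\partial_\lambda u+y\cdot\nabla^2\Phi\,y.
\]

\begin{lemma}\label{l.var}
We have $Lu=0$, $L\partial_\lambda\Phi=-\frac12\Delta|u|_s^2$, and $LQ\leq0$.
\end{lemma}

\begin{proof}
Equation \eqref{e.pde} reads $\partial_s\Phi+\frac12\dot\mu\cdot\nabla^2\Phi+\frac12\alpha_\lambda|u|_s^2=0$. Applying $\cD$ and using $\cD\alpha_\lambda=\Delta$, we get
\[
L_0\cD\Phi+\tfrac12\Delta|u|_s^2=0.
\]
Since $\cD\Phi=\partial_\lambda\Phi+y\cdot u$ and $y$ is arbitrary, this gives the first two identities. Applying $\cD$ once more, we get
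\[
L_0Q+\alpha_\lambda|\cD u|_s^2+2\Delta\,(\dot\mu u)\cdot\cD u=0.
\]
But $2\cD u=\nabla_yQ$, so this says $LQ=-\alpha_\lambda|\cD u|_s^2\leq0$.
\end{proof}

\subsection{Lipschitz continuity}
By Lemma~\ref{l.var} and $|u|\leq1$, Lemma~\ref{l.max} applies to the two functions $\frac12\int_s^1|\Delta|\tr\dot\mu\,\d r\pm\partial_\lambda\Phi$. Integrating the resulting bound on $|\partial_\lambda\Phi|$ over $\lambda$ gives
\begin{equation}\label{e.lip}
\sup_{s,x}|\Phi_{\alpha_1}(s,x)-\Phi_{\alpha_0}(s,x)|\leq\frac12\int_0^1|\alpha_1-\alpha_0|\tr\dot\mu\,\d r.
\end{equation}

\begin{definition}\label{d.general}
For $\alpha\in\cM$, let $\Phi_\alpha$ be the uniform limit of $\Phi_{\alpha^{(n)}}$, where $\alpha^{(n)}\in\cM$ are step functions converging to $\alpha$.
\end{definition}

By \eqref{e.lip}, the limit exists and does not depend on the sequence. It is $1$-Lipschitz in $x$, and \eqref{e.lip} extends to all of $\cM$. In particular, $\sF(\Psi,\cdot)$ is well defined and continuous on $\cM$.

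\section{A barrier and convexity}\label{s.convex}

Fix a unit vector $e\in V$ and define
\begin{gather*}
A(s)=\int_s^1\Delta(r)\dot\mu(r)e\,\d r,\qquad Z(s,x,y)=e\cdot y+A(s)\cdot u(s,x),\\
\rho(s,x)=\exp\Big(-11\tr\big(\mu(1)-\mu(s)\big)-2\sqrt{1+|x|^2}\Big).
\end{gather*}
Since $Lu=0$, we have $LZ=\Delta\,e\cdot\dot\mu u+\dot A\cdot u=0$. The weight $\rho$ accounts for the decay of $\nabla^2\phi$ at infinity.

\begin{lemma}\label{l.sub}
We have $L(\rho^3)\geq0$ and $L(\rho Z^2)\geq\frac12\rho|\nabla Z|_s^2$.
\end{lemma}

\begin{proof}
The function $\sqrt{1+|x|^2}$ has gradient of norm at most $1$ and Hessian at most $\Id$. With $v=\nabla\log\rho$, it follows that $|v|\leq2$ and
\[
L\log\rho\geq(11-1-2)\tr\dot\mu\geq2|v|_s^2.
\]
The chain rule then gives $L(\rho^k)\geq k\rho^kL\log\rho\geq2k\rho^k|v|_s^2$ for every $k>0$. This proves the first claim. For the second, we take $k=1$ and use $LZ=0$ to get
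\begin{align*}
L(\rho Z^2)&=Z^2L\rho+2\rho Z\,v\cdot\dot\mu\nabla Z+\rho|\nabla Z|_s^2\\
&\geq2\rho\,\big|Zv+\tfrac12\nabla Z\big|_s^2+\tfrac12\rho|\nabla Z|_s^2.\qedhere
\end{align*}
\end{proof}

Let $c=\min\{v\cdot\nabla^2\phi(0)v:\ v\in V,\ |v|=1\}$. The matrix $\nabla^2\phi(0)$ is the covariance of a probability measure with the same support as $P_1$. So it vanishes on $V^\perp$, and $c>0$.

\begin{proposition}\label{p.barrier}
For all $(\lambda,s,x,y)$,
\begin{equation}\label{e.barrier}
Q\geq c\rho Z^2+\frac{c^3}{2}\rho^3\int_s^1\kappa(r)\big(e\cdot A(r)\big)^2\d r.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We check \eqref{e.barrier} at $s=1$. There, $Q=y\cdot\nabla^2\phi(x)y=\Var_x(y\cdot\sigma)$, where the variance is taken under the probability measure proportional to the integrand defining $\phi(x)$. As $|\sigma|\leq1$, this measure is at least $e^{-2|x|}$ times the one at $x=0$. The variance of a random variable $X$ is $\min_t\E(X-t)^2$, so
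\[
Q(1,x,y)\geq e^{-2|x|}\Var_0(y\cdot\sigma)\geq c\,e^{-2|x|}(e\cdot y)^2\geq c\rho(1,x)Z(1,x,y)^2.
\]

\emph{Step 2.} We bound $\nabla Z$ from below. By Step~1 and Lemmas~\ref{l.var} and~\ref{l.sub}, Lemma~\ref{l.max} applies to $Q-c\rho Z^2$. Hence $Q\geq c\rho Z^2$. Taking $y=te$ and letting $t\to\infty$ gives $e\cdot\nabla^2\Phi\,e\geq c\rho$, and this holds for every unit vector $e\in V$.

By Lemma~\ref{l.reg}, the symmetric matrix $\nabla^2\Phi$ has its range in $V$. So it vanishes on $V^\perp$, and its eigenvalues on $V$ are at least $c\rho$. Therefore $\nabla Z=\nabla^2\Phi\,A$ lies in $V$ and has norm at least $c\rho|e\cdot A|$. By the definition of $\kappa$,
\[
|\nabla Z|_s^2\geq c^2\rho^2\kappa\,(e\cdot A)^2.
\]

\emph{Step 3.} Let $w$ be the right-hand side of \eqref{e.barrier}. By Lemma~\ref{l.sub} and Step~2,
\[
Lw\geq\frac c2\rho|\nabla Z|_s^2-\frac{c^3}{2}\rho^3\kappa\,(e\cdot A)^2\geq0.
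\]
Thus $L(Q-w)\leq0$, and $Q\geq w$ at $s=1$ by Step~1. Lemma~\ref{l.max} gives $Q\geq w$.
\end{proof}

\section{Proofs of main results}\label{s.main}

\begin{proof}[Proof of Theorem~\ref{t.convex}]
Let $I$ be the outer integral in \eqref{e.strong}, that is, $I=\int_0^1\kappa\,(e\cdot A)^2\d s$. Suppose first that $\alpha_0$ and $\alpha_1$ are step functions. At $s=0$ and $y=0$, Proposition~\ref{p.barrier} gives $\partial_\lambda^2\Phi_{\alpha_\lambda}(0,x)\geq\frac12c^3\rho(0,x)^3I$ for all $\lambda\in[0,1]$. Hence
\[
(1-\lambda)\Phi_{\alpha_0}(0,x)+\lambda\Phi_{\alpha_1}(0,x)-\Phi_{\alpha_\lambda}(0,x)\geq\tfrac14c^3\rho(0,x)^3\lambda(1-\lambda)I.
\]
We average over $x=\sqrt{\mu(0)}\,\eta$. The other terms of \eqref{e.F} are affine in $\alpha$, so we obtain \eqref{e.strong} with
\[
C=\tfrac14c^3\,\E\big[\rho\big(0,\sqrt{\mu(0)}\,\eta\big)^3\big]>0.
\]
This constant does not depend on $\alpha_0,\alpha_1$, and both sides of \eqref{e.strong} are continuous on $\cM\times\cM$. So \eqref{e.strong} holds in general.

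Now assume $\kappa>0$ a.e. If $I=0$, then the Lipschitz function $e\cdot A$ vanishes identically, and so its derivative $-(\alpha_1-\alpha_0)\,e\cdot\dot\mu e$ vanishes a.e. Since $e\cdot\dot\mu e\geq\kappa$, we get $\alpha_0=\alpha_1$ a.e., and then everywhere by right-continuity. This proves (1). By Helly's theorem $\cM$ is compact, so the continuous function $\sF(\Psi,\cdot)$ has a minimizer. It is unique by (1).
\end{proof}

We turn to Theorem~\ref{t.lim}. The functional $\sP$ is defined in \cite{ChenOverlap} through a Ruelle probability cascade. We need only the following two standard properties, which determine it on $\Pi(z)$.

\begin{itemize}
\item[(P1)] Let $0=m_{-1}<m_0<\dots<m_K=1$ and $0\cleq a_0\cleq\dots\cleq a_K=z$. Let $\pi\in\Pi(z)$ equal $a_l$ on $(m_{l-1},m_l]$, and put $b_l=\nabla\xi(a_l)$. Then
\begin{align*}
\sP(\pi)={}&\E\big(T_{m_0,b_1-b_0}\cdots T_{m_{K-1},b_K-b_{K-1}}\phi\big)\big(\sqrt{b_0}\,\eta\big)\\
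&+\frac12\sum_{l=0}^K(m_l-m_{l-1})\theta(a_l).
\end{align*}
This is the usual recursion; see \cite[Theorem~2.9]{Pan} and \cite[Proposition~4.6]{CM}. Note that $\phi$ depends on $\Psi$ only through $\mu(1)=\nabla\xi(z)$.
\item[(P2)] $\sP$ is Lipschitz on $\Pi(z)$ for the $L^1$ distance \cite[Lemma~3.4]{ChenCorr}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t.lim}]
Let $\Psi\in\Pi_{\mathrm{Lip}}(z)$. Take $(m_l)$ as in (P1) and $0=q_0<\dots<q_K=1$. Let $\alpha\in\cM$ equal $m_l$ on $[q_l,q_{l+1})$ for $l<K$, and let $\pi_\alpha$ be the path in (P1) with $a_l=\Psi(q_l)$. We claim that
\begin{equation}\label{e.F=P}
\sF(\Psi,\alpha)=\sP(\pi_\alpha).
\end{equation}
The expectations on the two sides agree by Definition~\ref{d.step}. The other terms agree because $\frac{\d}{\d s}\theta(\Psi)=\Psi\cdot\dot\mu$ a.e., so that
\[
\int_0^1\alpha\,\Psi\cdot\dot\mu\,\d s=\sum_{l=0}^{K-1}m_l\big(\theta(a_{l+1})-\theta(a_l)\big)=\theta(z)-\sum_{l=0}^K(m_l-m_{l-1})\theta(a_l).
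\]

Such $\alpha$ are dense in $\cM$ and $\sF(\Psi,\cdot)$ is continuous. Moreover, for $q_l=l/K$ and $m_l=(l+1)/(K+1)$, the path $\pi_\alpha$ converges to $\Psi$ in $L^1$ as $K\to\infty$. So \eqref{e.F=P} and (P2) give
\[
\inf_{\pi\in\Pi(z)}\sP(\pi)\leq\inf_{\alpha\in\cM}\sF(\Psi,\alpha)\leq\sP(\Psi).
\]
By \eqref{e.parisi} and (P2), it remains to show that $\Pi_{\mathrm{reg}}(z)$ is $L^1$-dense in $\Pi(z)$. For $\pi\in\Pi(z)$, set
\[
\Psi_n(s)=\Big(1-\frac1n\Big)\sum_{k=0}^n\binom nk s^k(1-s)^{n-k}\pi\Big(\frac kn\Big)+\frac sn z.
\]
The sum is a Bernstein polynomial. It takes values in $\S^D_+$, is increasing, and equals $z$ at $s=1$. Hence $\Psi_n(1)=z$ and $\dot\Psi_n\cgeq z/n$, so $\Psi_n\in\Pi_{\mathrm{reg}}(z)$. By the law of large numbers, $\Psi_n$ converges boundedly to $\pi$ at every continuity point of $\pi$, and therefore in $L^1$.
\end{proof}

\section{Potts spin glasses}\label{s.potts}

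Let $D\geq2$ and let $P_1$ be uniform on the standard basis of $\R^D$. Let $\xi(a)=\sum_{k,k'}\zeta(a_{kk'})$, where $\zeta(r)=\sum_{p\geq2}\beta_p^2r^p$ has rapidly decaying coefficients, not all zero. The path singled out in \cite{Chen} is
\[
\Psi^\star(s)=\frac sD\Id+\frac{1-s}{D^2}\mathbf 1,
\]
where $\mathbf 1$ is the matrix of ones. When $\zeta$ is quadratic, $\dot\mu$ is singular, and \cite[Section~5]{Chen} treats this case by a separate argument. Theorem~\ref{t.convex} covers all cases at once.

\begin{corollary}
The functional $\sF(\Psi^\star,\cdot)$ is strictly convex on $\cM$ and has exactly one minimizer.
\end{corollary}

\begin{proof}
Here $V=\{v\in\R^D:\sum_kv_k=0\}$. The diagonal entries of $\dot\mu$ all equal $\frac{D-1}{D^2}\zeta''(\Psi^\star_{11})$, and the other entries all equal $-\frac1{D^2}\zeta''(\Psi^\star_{12})$. On $V$, such a matrix acts as multiplication by the difference of these two numbers. Since $\Psi^\star_{11}>0$ and $\Psi^\star_{12}\geq0$, we get
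\[
\kappa=\frac{D-1}{D^2}\zeta''(\Psi^\star_{11})+\frac1{D^2}\zeta''(\Psi^\star_{12})>0,
\]
and Theorem~\ref{t.convex} applies.
\end{proof}

\end{document}
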